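\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}
\def\bH{\overline{H}}
\def\bu{\overline{u}}
\def\Cov{\mathrm{Cov}}
\def\pf{\noindent\textbf{Proof:} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}
\title{\Large\bf Invariance principle for nonconvex viscous Hamilton--Jacobi equations in one-dimensional random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the error in the homogenization of viscous Hamilton--Jacobi equations on the line. The Hamiltonian is superlinear, with no restriction on its shape, and the environment is mixing. At almost every slope where the effective Hamiltonian has a non-zero derivative, we prove that the error for affine data, divided by $\sqrt\eps$, converges to a Brownian increment along the characteristic. We also prove a law of the iterated logarithm, and a central limit theorem for the position of a shock in the associated viscous conservation law.
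\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 35B27; 35F21; 60F17; 60K37.

\medskip
\noindent\textbf{Keywords and Phrases}: Stochastic homogenization, nonconvex Hamiltonian, corrector, invariance principle, viscous shock.

\section{Introduction}

\subsection{Background and assumptions}

A viscous Hamilton--Jacobi equation in random environment on $\R$ has the form
\begin{equation}\label{HJ}
\partial_tu^\eps=\eps a(x/\eps)\partial_{xx}u^\eps+H(\partial_xu^\eps,x/\eps),\qquad u^\eps(0,\cdot)=g,
\end{equation}
where $a$ and $H$ are stationary random fields. It is said to homogenize if there is a non-random function $\bH$ such that, as $\eps\to0$, $u^\eps$ converges to the viscosity solution of
\begin{equation}\label{eff}
\partial_t\bu=\bH(\partial_x\bu),\qquad \bu(0,\cdot)=g.
\end{equation}
For $H$ convex in the gradient, homogenization was proved in \cite{Sou,RT} when $a=0$, and in \cite{LS,KRV} with viscosity. On the line, convexity is not needed. This was shown in \cite{ATY,Gao} for $a=0$. In the viscous case, after work on special classes such as \cite{KYZ,DKY}, the general theorem was obtained by Davini \cite{Dav} and by Kosygina and Yilmaz \cite{KY}.

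These results are laws of large numbers, and much less is known about the error. Armstrong and Cardaliaguet proved algebraic upper bounds for convex \cite{AC15} and for positively homogeneous \cite{AC18} Hamiltonians. The limit laws that we know of rest on explicit formulas. Rezakhanlou \cite{Rez} proved a central limit theorem for $a=0$ and $H=p^2/2+\xi(x)$. Wehr and Xin \cite{WX} found the fluctuations of the shock in an inviscid Burgers equation with random flux by a Cole--Hopf formula. When $a=1/2$ and $H=p^2/2+\xi(x)$, the function $e^{u^1}$ solves the parabolic Anderson equation, and the Feynman--Kac formula is available. Nolen \cite{Nol}, Drewitz and Schmitz \cite{DS}, and Hou, Ren and Song \cite{HRS} used it to prove invariance principles for principal eigenfunctions, for fronts, and for the maximum of branching Brownian motion.

The purpose of this paper is to prove the central limit theorem for the general nonconvex equation. To our knowledge, neither the law nor the order of the error was known in this setting. Our first assumption puts us in the framework of \cite{Dav,KY}, with uniform ellipticity.
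\begin{itemize}
\item[{\bf(H1)}] There are constants $a_0>0$, $C_0\ge1$ and $\gamma>1$ such that, for all $x,y,p,q\in\R$,
\begin{align*}
&a_0\le a(x)\le1,\qquad |a(x)-a(y)|\le C_0|x-y|,\\
&C_0^{-1}|p|^\gamma-C_0\le H(p,x)\le C_0(|p|^\gamma+1),\\
&|H(p,x)-H(q,x)|\le C_0(|p|+|q|+1)^{\gamma-1}|p-q|,\\
&|H(p,x)-H(p,y)|\le C_0(|p|^\gamma+1)|x-y|.
\end{align*}
The law $\P$ of $(a,H)$ is invariant under the shifts $\tau_x$, $x\in\R$.
\end{itemize}
We work on the canonical space of such pairs. For an interval $I$, let $\F_I$ be the $\sigma$-field generated by the null sets and by $a(x)$, $H(\cdot,x)$, $x\in I$. Write $\F_x=\F_{(-\infty,x]}$ and $\F^x=\F_{[x,\infty)}$. Our second assumption holds, for example, under a finite range of dependence.
\begin{itemize}
\item[{\bf(H2)}] There is a non-increasing integrable function $\varphi$ on $[0,\infty)$ such that, for $r\ge0$, $E\in\F_0$ and $E'\in\F^r$,
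$$|\P(E\cap E')-\P(E)\P(E')|\le\varphi(r)\min\{\P(E),\P(E')\}.$$
\end{itemize}
In particular $\tau_1$ is ergodic. We will use the following known facts.
\begin{itemize}
\item[{\bf(F1)}] (\cite[Section 2]{DK}) For Lipschitz $g$, \eqref{HJ} has a unique uniformly continuous viscosity solution, and the comparison principle holds. If $g'$ and $g''$ are bounded, then $u^1$ is Lipschitz, with a constant depending only on these bounds and on the constants in {\bf(H1)}.
\item[{\bf(F2)}] (\cite{Dav,KY}) There is a locally Lipschitz coercive function $\bH$ such that, almost surely, $u^\eps\to\bu$ locally uniformly for every Lipschitz $g$.
\item[{\bf(F3)}] (\cite[Sections 2.3 and 4]{KY}) Let $\mathcal E$ be the set of means $\E f(0)$ of bounded stationary solutions of
\begin{equation}\label{ODE}
a(x)f'+H(f,x)=\mu,
\end{equation}
as the \emph{level} $\mu$ ranges over $\R$. For $\theta\in\mathcal E$ there is exactly one such solution $f_\theta$ with mean $\theta$, and its level is $\bH(\theta)$. It is bounded by a non-random constant, locally uniformly in $\theta$. If $\theta<\theta'$, then almost surely $f_\theta<f_{\theta'}$ on $\R$. The set $\mathcal E$ is closed, and $\bH$ is constant on each component of $\R\setminus\mathcal E$.
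\end{itemize}
For $\theta\in\mathcal E$, define the corrector $S_\theta$ and the associated exact solution of \eqref{HJ} with $\eps=1$ by
$$S_\theta(x):=\int_0^x(f_\theta(y)-\theta)\,dy,\qquad U_\theta(t,x):=\bH(\theta)t+\theta x+S_\theta(x).$$
If $\bH'(\theta)$ exists and is non-zero, then by {\bf(F3)} $\theta$ belongs to $\mathcal E$ and is a limit of points of $\mathcal E$ from both sides. We call such a slope $\theta$ \emph{regular} if, in addition, $H(\cdot,0)$ is almost surely differentiable at $f_\theta(0)$. This last condition is automatic if $H$ is differentiable in $p$. In general we have the following fact, which is proved in the Appendix.

\begin{prop}\label{ae}
Lebesgue-almost every $\theta$ at which $\bH$ has a non-zero derivative is regular.
\end{prop}
Since $\bH$ is locally Lipschitz, it follows that for almost every $\lambda$ all solutions of $\bH(\theta)=\lambda$ are regular.

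Our strategy is to prove an invariance principle for $S_\theta$, and then to show that $u^1-U_\theta$ is carried along characteristics up to an error of lower order. There is no formula for $f_\theta$. Equation \eqref{ODE} may have several stationary solutions at the same level, and its flow need not contract uniformly. The main point is that $f_\theta$ is determined by the environment on one side of a point, while its basin of attraction is determined by the other side. This places the event that a block is bad, which depends on the past, inside an unlikely event that depends on the future. Mixing then shows that $f_\theta$ is almost a local function of the environment (Proposition \ref{local}).

Some ingredients are classical. Forgetting of initial conditions by monotone random maps goes back to \cite{DF}. The martingale approximation of the corrector is that of \cite[Section 5.4]{HH}; it is applied in the quadratic case in \cite{Nol} and \cite[Section 2.2]{HRS}. Comparison with planar solutions by finite speed of propagation goes back to \cite{LPV}.

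\subsection{Main results}

Assumptions {\bf(H1)} and {\bf(H2)} are in force throughout. For a regular $\theta$, put
$$\lambda:=\bH(\theta),\qquad c:=\bH'(\theta),\qquad \sigma_\theta^2:=\int_\R\Cov(f_\theta(0),f_\theta(x))\,dx.$$
The integral converges absolutely by Lemma \ref{FCLT}. Given a Lipschitz $g$, let $\mathcal O_\theta$ be the set of $(t,x)\in[0,\infty)\times\R$ such that $\bu(s,y)-\lambda s-\theta y$ is constant on a neighbourhood, in $[0,\infty)\times\R$, of the characteristic $\{(s,x+c(t-s)):0\le s\le t\}$. If $g(x)=\theta x$, then $\mathcal O_\theta$ is the whole half-plane. Let $B$ be a standard two-sided Brownian motion.

\begin{thrm}\label{main}
Let $\theta$ be regular, $g$ Lipschitz and $\mathcal K\subset\mathcal O_\theta$ compact. As $\eps\to0$,
$$\sup_{(t,x)\in\mathcal K}\left|\frac{u^\eps(t,x)-\bu(t,x)}{\sqrt\eps}-\sqrt\eps\Big(S_\theta\Big(\frac x\eps\Big)-S_\theta\Big(\frac{x+ct}\eps\Big)\Big)\right|\to0$$
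in probability, and $\eps^{-1/2}(u^\eps-\bu)$ converges weakly in $C(\mathcal K)$ to $\sigma_\theta(B(x)-B(x+ct))$.
\end{thrm}

\begin{cor}\label{cor}
Let $\theta$ be regular, and let $u$ solve \eqref{HJ} with $\eps=1$ and $g(x)=\theta x$. As $t\to\infty$, $t^{-1/2}(u(t,0)-\lambda t)$ converges to $\mathcal N(0,\sigma_\theta^2|c|)$ in distribution and with all moments. For either sign,
$$\limsup_{t\to\infty}\frac{\pm(u(t,0)-\lambda t)}{\sqrt{2t\ln\ln t}}=\sigma_\theta\sqrt{|c|}\qquad\P\mbox{-a.s.}$$
\end{cor}

Next let $\theta_-<\theta_+$ be regular, with corresponding $\lambda_\pm$ and $c_\pm$. Put $\Delta:=\theta_+-\theta_-$ and $\nu:=(\lambda_+-\lambda_-)/\Delta$. We impose the strict Oleinik and Lax conditions
\begin{equation}\label{Lax}
\bH(p)<\lambda_-+\nu(p-\theta_-)\quad\mbox{for }\theta_-<p<\theta_+,\qquad c_-<\nu<c_+.
\end{equation}
For $g(x)=\max_\pm\theta_\pm x$ we then have $\bu(t,x)=\max_\pm(\theta_\pm x+\lambda_\pm t)$, whose gradient has a shock on the line $x=-\nu t$.

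\begin{thrm}\label{shock}
Assume \eqref{Lax}, and let $u$ solve \eqref{HJ} with $\eps=1$ and $g(x)=\max_\pm\theta_\pm x$. As $t\to\infty$, the process
$$\R\ni z\mapsto\frac{u(t,-\nu t+z\sqrt t)-\bu(t,-\nu t)}{\sqrt t}$$
converges weakly in $C(\R)$ to $\max_\pm(\theta_\pm z+Z_\pm)$. Here $(Z_-,Z_+)$ is a centred Gaussian vector with $\E Z_\pm^2=\sigma_{\theta_\pm}^2|c_\pm|$ and
$$\E Z_-Z_+=1_{\{c_-c_+>0\}}\min\{|c_-|,|c_+|\}\int_\R\Cov(f_{\theta_-}(0),f_{\theta_+}(x))\,dx.$$
\end{thrm}
The function $p=\partial_xu$ solves $\partial_tp=\partial_x(a\partial_xp+H(p,x))$ with Riemann data. Theorem \ref{shock} says that $p(t,-\nu t+z\sqrt t)$ converges in law, as a distribution in $z$, to a step from $\theta_-$ to $\theta_+$ at the Gaussian point $(Z_--Z_+)/\Delta$. Since $c_-\ne c_+$, this point has positive variance if both $\sigma_{\theta_\pm}$ are positive.

The variance $\sigma_\theta^2$ can vanish, as it does for non-random coefficients. In the following model it never does, whatever the shape of $G$, so the order $\sqrt\eps$ is exact.

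\begin{prop}\label{positive}
Let $a$ be constant and $H(p,x)=G(p)+\xi(x)$, where $G$ satisfies the bounds in {\bf(H1)} and $\xi(x)=\sup_{y\in\Pi}\chi(x-y)$. Here $\Pi$ is a homogeneous Poisson process, and $\chi\ge0$ is Lipschitz, compactly supported and not identically zero. Then $\sigma_\theta>0$ for every regular $\theta$.
\end{prop}

\begin{remark}\rm
Some restriction like $c\ne0$ is to be expected: for the parabolic Anderson equation with Poissonian traps, the error at slope $0$ has order $t/(\ln t)^2$, see \cite{Szn}. We do not treat slopes with $c=0$, or regions where $\bu$ is curved.
\end{remark}

\section{Preliminaries}

\subsection{Comparison estimates}

Put $n=1/\eps$. Then $u^\eps(t,x)=n^{-1}u(nt,nx)$, where $u$ solves
\begin{equation}\label{HJ1}
\partial_tu=a(x)\partial_{xx}u+H(\partial_xu,x)
\end{equation}
with datum $ng(\cdot/n)$. We always convolve this datum with a fixed even mollifier supported in $[-1,1]$. The datum is unchanged at $x$ if it is affine on $[x-1,x+1]$. By {\bf(F1)}, $u$ changes by $O(1)$, and becomes Lipschitz with a constant depending only on that of $g$.

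Fix $R$ larger than these constants. Take it also larger than the bounds on $|f_{\theta'}|$ for $\theta'$ within distance $1$ of the slopes under consideration. Let $L\ge1$ be a common Lipschitz constant of the functions $H(\cdot,x)$ on $[-R,R]$, and put $A:=L+2$. We call a solution of \eqref{HJ1} \emph{admissible} if it is $R$-Lipschitz in $x$. By interior parabolic regularity, it is classical after the initial time. The letter $C$ denotes non-random constants that may change from line to line.

\begin{lemma}\label{speed}
If $w$ is the difference of two admissible solutions and $s<t$, then
$$w(t,x)\le\max_{|y-x|\le A(t-s)}w(s,y)+4R.$$
\end{lemma}
\pf We have $\partial_tw\le a\partial_{xx}w+L|\partial_xw|$. Let $M$ be the maximum on the right. The function $(r,y)\mapsto M+4Re^{-A(t-r)}\cosh(y-x)$ is a strict supersolution of this inequality. Since $w$ is $2R$-Lipschitz, this function dominates $w$ at $r=s$, and also for large $|y|$, uniformly in $r\in[s,t]$. The maximum principle gives the claim. \eop

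\begin{lemma}\label{gap}
If $f\le\hat f$ solve \eqref{ODE} on $\R$ at levels $\mu$ and $\hat\mu$, with values in $[-R,R]$, then $L(\hat f-f)\ge|\hat\mu-\mu|$ on $\R$.
\end{lemma}
\pf The difference $d=\hat f-f\ge0$ satisfies $|ad'-(\hat\mu-\mu)|\le Ld$. Suppose $Ld(x_0)<|\hat\mu-\mu|$. Move left from $x_0$ if $\hat\mu>\mu$, and right otherwise. Then $d$ decreases at rate at least $|\hat\mu-\mu|-Ld(x_0)$, so it becomes negative, a contradiction. \eop

Taking expectations gives $|c|\le L$ and $|\nu|\le L$.

\subsection{Properties of the correctors}\label{s:corr}

The reflection $(a(x),H(p,x))\mapsto(a(-x),H(-p,-x))$ preserves our assumptions. It replaces $\theta$, $c$ and $f_\theta(x)$ by $-\theta$, $-c$ and $-f_\theta(-x)$. So in this subsection we assume that $c=\bH'(\theta)>0$, and we write $f=f_\theta$.

Let $\Phi^\mu_{y,x}(p)$ be the value at $x$ of the solution of \eqref{ODE} that equals $p$ at $y$. To make this flow global, we extend $H(\cdot,x)$ by constants outside $[-R,R]$. For $x\ge y$ the flow is increasing in $p$ and non-decreasing in $\mu$. Hence, if a lower solution curve has level at most $\mu$ and an upper one has level at least $\mu$, the strip between them is forward invariant under $\Phi^\mu$.

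Choose $\theta_1<\theta<\theta_4$ in $\mathcal E$, within distance $1$ of $\theta$, so that $\bH<\lambda$ on $[\theta_1,\theta)$ and $\bH>\lambda$ on $(\theta,\theta_4]$. Write $\lambda_i=\bH(\theta_i)$. For $\mu\in[\lambda_1,\lambda_4]$, the decreasing limit
$$f^\mu(x):=\lim_{y\to-\infty}\Phi^\mu_{y,x}(f_{\theta_4}(y))$$
is a stationary solution at level $\mu$, and it is non-decreasing in $\mu$. Its mean lies in $[\theta_1,\theta_4]$, and $\bH$ maps this mean to $\mu$. Therefore $f^\lambda=f$, the mean tends to $\theta$ as $\mu\to\lambda$, and
\begin{equation}\label{mean}
\E f^{\lambda+\delta}(0)=\theta+\delta/c+o(\delta),\qquad\delta\to0.
\end{equation}
In the same way, $\Phi^\lambda_{y,x}(f_{\theta_1}(y))$ increases to $f(x)$ as $y\to-\infty$. So the stationary process
\begin{equation}\label{pull}
D_l(x):=\Phi^\lambda_{x-l,x}(f_{\theta_4}(x-l))-\Phi^\lambda_{x-l,x}(f_{\theta_1}(x-l))
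\end{equation}
satisfies $\E D_l(0)\to0$ as $l\to\infty$.

\begin{lemma}\label{adapted}
If $\bH'(\theta)>0$, then $f(0)$ is a limit in probability of random variables each of which is measurable with respect to some $\F_{[-l,0]}$. In particular $f(x)$ is $\F_x$-measurable.
\end{lemma}
\pf By Lemma \ref{gap}, there is $r_0>0$ with $f_{\theta_1}+r_0\le f\le f_{\theta_4}-r_0$. Given $\eta>0$, choose $k$ and an $\F_{[-k,k]}$-measurable $Y$ with $\P(|Y-f(0)|>r_0)\le\eta$. For $l\ge k$, the variable $\Phi^\lambda_{-l,0}(Y\circ\tau_{-l})$ is $\F_{[-l-k,0]}$-measurable. With probability at least $1-\eta$ it is within $D_l(0)$ of $f(0)$. Let $l\to\infty$, then $\eta\to0$. \eop

The next result is our main estimate. We prove it in Subsection \ref{s:local}. Put $m(\delta):=\lceil(\ln\delta)^2\rceil$.

\begin{prop}\label{local}
Let $\theta$ be regular with $c>0$, and let $q\in\R$ and $\eta>0$. For all sufficiently small $\delta>0$ and all integers $N\ge1$, there is an $\F_{[-2Nm(\delta),0]}$-measurable variable $\zeta$ such that $|\zeta|\le R$ and
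$$\P\big(f^{\lambda+(q-\eta)\delta}(0)\le\zeta\le f^{\lambda+(q+\eta)\delta}(0)\big)\ge1-e^{-N}.$$
\end{prop}

\subsection{Limit theorems for the correctors}

Now let $\theta$ be regular, with $c$ of either sign, and write $f=f_\theta$, $S=S_\theta$ and $U=U_\theta$. If $c<0$, we define $f^\mu$ by reflection. We use a standard consequence of {\bf(H2)}: if $X$ is bounded and $\F^r$-measurable, then
\begin{equation}\label{mix}
|\E(X|\F_0)-\E X|\le2\varphi(r)\|X\|_\infty.
\end{equation}

\begin{lemma}\label{FCLT}
The integral defining $\sigma_\theta^2$ converges absolutely, and $n^{-1/2}S(n\,\cdot)$ converges weakly in $C(\R)$ to $\sigma_\theta B$. For two regular slopes the convergence is joint, to a planar Brownian motion with covariance per unit length $\int\Cov(f_\theta(0),f_{\theta'}(x))\,dx$. For every $p<\infty$,
$$\Big\|\max_{|x|\le n}|S(x)|\Big\|_p\le C_p\sqrt n,\qquad n\ge1.$$
On each half-line, $S$ satisfies Strassen's functional law of the iterated logarithm with variance $\sigma_\theta^2$.
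\end{lemma}
\pf Apply Proposition \ref{local} with $q=0$, $\eta=1$, $\delta=\exp(-l^{1/4}/2)$ and $N=m(\delta)$, after a reflection if $c<0$. By \eqref{mean}, for large $l$ we obtain an $\F_{[-l,l]}$-measurable $\zeta_l$ with
$$|\zeta_l|\le R,\qquad\E|f(0)-\zeta_l|\le C\exp(-l^{1/4}/2).$$
Together with \eqref{mix}, this shows that all the covariances in the statement are integrable. Put $X_k=S(k+1)-S(k)$. Taking $l=k/3$, we also get, for large $k$,
$$\|\E(X_k|\F_0)\|_p+\|X_{-k}-\E(X_{-k}|\F_0)\|_p\le C\exp(-k^{1/4}/C)+C\varphi(k/3),$$
where $C$ depends on $p$. Hence
$$Z:=\sum_{k\ge0}\E(X_k|\F_0)-\sum_{k\ge1}\big(X_{-k}-\E(X_{-k}|\F_0)\big)$$
converges in every $L^p$, and
$$X_0=M+Z-Z\circ\tau_1,\qquad M:=\sum_{k\in\mathbb Z}\big(\E(X_k|\F_1)-\E(X_k|\F_0)\big).$$
The variables $M\circ\tau_k$ are stationary ergodic martingale differences in every $L^p$. Moreover $\max_{|k|\le n}|Z\circ\tau_k|=o(n^{1/3})$ almost surely and in $L^p$, so $\E M^2=\lim\E S(n)^2/n=\sigma_\theta^2$. The claims on $[0,\infty)$ now follow from the martingale invariance principle and Burkholder's inequality \cite{HH}, and from the martingale law of the iterated logarithm \cite{HS}. The filtration does not depend on $\theta$, which gives joint convergence. Stationarity and reflection give the claims on $\R$. \eop

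The second lemma compares neighbouring correctors, down to slope differences much smaller than the Gaussian scale.

\begin{lemma}\label{diff}
Let $\eta>0$ and $K\ge1$. There is $\delta_0>0$ such that, almost surely, the following holds for all large $h$, with $\ell:=h^{9/10}$. If $|\delta|\le\delta_0$, $|x|,|y|\le Kh$ and $|x-y|\le\ell$, then
$$\left|\int_x^y(f^{\lambda+\delta}-f)-\frac{\delta(y-x)}c\right|\le\eta|\delta|\ell+h^{1/5}.$$
\end{lemma}
\pf We may assume $c>0$ and $x<y$. We treat $\delta>0$; the other sign is handled in the same way. Fix $\eta'\in(0,1)$, and first consider a single $\delta\in[h^{-3/4}/2,\delta_0]$ and a single interval with $y-x\le3\ell$. Let $\zeta_q$ be given by Proposition \ref{local} with parameters $q$, $\eta'$ and $N=\lceil(\ln h)^2\rceil$. Put
$$G^+:=\zeta_{1+\eta'}-\zeta_{-\eta'},\qquad G^-:=\zeta_{1-\eta'}-\zeta_{\eta'}.$$
Outside an event $E$ of probability at most $4e^{-N}$, all four variables $\zeta_q$ satisfy their bounds, and then $G^-\le f^{\lambda+\delta}(0)-f(0)\le G^+$. By \eqref{mean}, if $\delta_0$ is small and $h$ is large,
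$$|\E G^\pm-\delta/c|\le9\eta'\delta/c,\qquad\E|G^\pm|\le C\delta.$$
The variables $G^\pm$ are bounded and depend on an interval of length at most $C(\ln h)^4$. So \eqref{mix} gives
$$\mathrm{Var}\Big(\int_x^yG^\pm\circ\tau_z\,dz\Big)\le C\delta\ell(\ln h)^4.$$
Also $\P(\int_x^y1_E\circ\tau_z\,dz>1)\le12\ell e^{-N}$. Since $\delta\ell\ge h^{3/20}/2$, Chebyshev's inequality gives
\begin{equation}\label{grid}
\left|\int_x^y(f^{\lambda+\delta}-f)-\frac{\delta(y-x)}c\right|\le C_1\eta'\delta\ell
\end{equation}
with probability at least $1-Ch^{-3/20}(\ln h)^4$, where $C_1$ depends only on $c$.

Now let $\delta$ range over the numbers $\delta_0(1+\eta')^{-j}$ in $[h^{-3/4}/2,\delta_0]$, and let $x,y$ range over $\eta'\ell\mathbb Z\cap[-2Kh,2Kh]$ with $y-x\le3\ell$. There are $O(h^{1/10}\ln h)$ such triples. By the Borel--Cantelli lemma, \eqref{grid} holds for all of them whenever $h$ is a sufficiently large power of $2$.

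The integrand is non-negative and non-decreasing in $\delta$. So \eqref{grid} extends to all $x,y$ in the statement and all $\delta\in[h^{-3/4},\delta_0]$, with a larger constant depending only on $c$. For $\delta<h^{-3/4}$, both terms on its left side are $O(h^{3/20})$, again by monotonicity. Rounding a general $h$ up to a power of $2$ costs a factor $2$. It remains to take $\eta'$ small. \eop

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

The \emph{tube} with foot $y_0$, height $T$ and width $b$ is the set $\{(t,x):0\le t\le T,\ |x+ct-y_0|\le b\}$. Its \emph{base} is its section at $t=0$. We first show that perturbations of size $o(h)$ on the sides of a tube have almost no effect on its axis.

\begin{lemma}\label{tube}
Let $\theta$ be regular, $\beta\in(0,1)$ and $K\ge1$. There is $\kappa>0$ such that, almost surely, the following holds for all large $h$. Let $u$ be admissible, let $w$ be $u-U$ or $U-u$, and consider a tube with foot $|y_0|\le Kh$, height $T\le h$ and width $\beta h$. If $w\le\kappa h$ on the tube and $w\le0$ on its base, then
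$$w(T,y_0-cT)\le h^{1/3}.$$
\end{lemma}
\pf Put
$$\ell=h^{9/10},\quad s=\ell/A,\quad v=\beta/4,\quad\rho=36A\ell/v,\quad\eta=v/(2A|c|).$$
Take $\delta_0$ from Lemma \ref{diff} with parameters $\eta$ and $K+A$. Let $q_0=\delta_0/|c|$ and $\kappa=q_0\beta/4$. Define
$$\psi(r):=q_0\rho\ln\big(1+e^{(r-\beta h/2)/\rho}\big),\qquad\Psi(t,x):=\psi(z+vt)+\psi(-z+vt),$$
where $z=x+ct-y_0$. Then $0<\psi'\le q_0$ and $0<\psi''\le\psi'/\rho$, so
\begin{equation}\label{taylor}
\psi(r+d)\le\psi(r)+\psi'(r)d+2\psi'(r)d^2/\rho,\qquad|d|\le\rho.
\end{equation}
We have $\Psi\ge\kappa h$ for $|z|\ge3\beta h/4$. For large $h$, we also have $\Psi\le1$ when $z=0$ and $t\le h$.

Let $e(t)$ be the maximum of $(w-\Psi)^+$ over the section of the tube at time $t$. Only points with $|z|<3\beta h/4$ contribute to it. For $t\le s$, Lemma \ref{speed} gives $e(t)\le4R$.

Now fix such a point $(t,x)$ with $t\ge s$, and put
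$$\Sigma:=\psi'(z+vt)+\psi'(-z+vt),\qquad q:=\psi'(z+vt)-\psi'(-z+vt).$$
Note that $|q|\le\min\{\Sigma,q_0\}$. If $|y-x|\le\ell$, then $(t-s,y)$ lies in the tube. In passing from $(t,x)$ to $(t-s,y)$, the arguments of $\psi$ change by $\pm(y-x-cs)-vs$, which is at most $3\ell$ in absolute value. Since $vs-18\ell^2/\rho=\eta|c|\ell$, \eqref{taylor} gives
\begin{equation}\label{step1}
\Psi(t-s,y)\le\Psi(t,x)+q(y-x-cs)-\eta|c|\ell\Sigma.
\end{equation}
Suppose $w=u-U$, and define
$$P(t',x'):=cqt'+\int_0^{x'}(f^{\lambda+cq}-f).$$
Then $U+P$ is an admissible solution, and by Lemma \ref{diff},
\begin{equation}\label{step2}
P(t,x)-P(t-s,y)\le-q(y-x-cs)+\eta|cq|\ell+h^{1/5}.
\end{equation}
If $w=U-u$, take instead $P(t',x')=cqt'-\int_0^{x'}(f^{\lambda-cq}-f)$. Then $U-P$ is admissible, and \eqref{step2} holds again.

In both cases Lemma \ref{speed} applies to $w-P$. Combining it with \eqref{step1} and \eqref{step2}, we get
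$$e(t)\le e(t-s)+h^{1/5}+4R.$$
At most $Ah^{1/10}$ steps are needed to reach time $T$. Hence $w(T,y_0-cT)\le1+Ch^{3/10}\le h^{1/3}$. \eop

Equation \eqref{HJ1} is autonomous and invariant under adding constants. So the lemma also applies to $U$ plus a constant, and to tubes starting at any time.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}:} The characteristics ending in $\mathcal K$ form a compact set. So, for all small $\beta$, the function $\bu-\lambda t-\theta x$ is constant on the tube of width $2\beta$ around each of them. Choose $K\ge1$ so that these tubes lie in $[0,K]\times[-K,K]$, and put
$$\varpi_n(\beta):=\sup\{|S(y)-S(y')|:\ |y|,|y'|\le Kn,\ |y-y'|\le\beta n\}.$$
Let $(t,x)\in\mathcal K$, and let $\alpha$ be the constant value on its tube. Consider $w=u-U-n\alpha$ on the tube with foot $y_0=n(x+ct)$, height $nt$ and width $\beta n$. On the base, $w(0,y)=-S(y)$. On the whole tube, $w=o(n)$ almost surely, uniformly in $(t,x)\in\mathcal K$, by {\bf(F2)} and the ergodic theorem.

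Apply Lemma \ref{tube} to $\pm(w+S(y_0))-\varpi_n(\beta)$, with $h=Kn$ and with $\beta/K$ in place of $\beta$. Almost surely, for all large $n$,
\begin{equation}\label{path}
\sup_{(t,x)\in\mathcal K}\big|u(nt,nx)-n\bu(t,x)-S(nx)+S(n(x+ct))\big|\le\varpi_n(\beta)+Cn^{1/3}.
\end{equation}
By Lemma \ref{FCLT}, $\varpi_n(\beta)/\sqrt n\to0$ in probability as $n\to\infty$ and then $\beta\to0$. This proves the first assertion. The second follows from the first and Lemma \ref{FCLT}. \eop

\noindent\textbf{Proof of Corollary \ref{cor}:} Take $\mathcal K=\{(1,0)\}$ in Theorem \ref{main} to get convergence in distribution. Lemma \ref{speed} gives $|u(t,0)-\lambda t|\le\max_{|y|\le At}|S(y)|+4R$, so all moments converge by Lemma \ref{FCLT}. By Strassen's law, almost surely
$$\lim_{\beta\to0}\limsup_{n\to\infty}\frac{\varpi_n(\beta)}{\sqrt{n\ln\ln n}}=0,\qquad\limsup_{n\to\infty}\frac{\pm S(cn)}{\sqrt{2n\ln\ln n}}=\sigma_\theta\sqrt{|c|}.$$
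The last assertion now follows from \eqref{path}. \eop

\subsection{Proof of Theorem \ref{shock}}

Write $U_\pm=U_{\theta_\pm}$ and $S_\pm=S_{\theta_\pm}$. We place the point of observation at $(0,0)$, and approach it from the past through a sequence of scales.

By \eqref{Lax}, there is $\gamma_0>0$ such that on $[\theta_-,\theta_+]$ the graph of $\bH$ lies on or below the broken line through
\begin{equation}\label{triangle}
(\theta_-,\lambda_-),\qquad\Big(\frac{\theta_-+\theta_+}2,\frac{\lambda_-+\lambda_+}2-\gamma_0\Big),\qquad(\theta_+,\lambda_+).
\end{equation}
Put $c_0=\min\{c_+-\nu,\nu-c_-\}$. Fix $\beta\in(0,1)$ such that $\beta\le c_0/2$ and $5R\beta\le\min\{\Delta c_0/4,\gamma_0/2\}$. We say that $u$ has property $\mathcal P(h;\alpha_-,\alpha_+)$ if, for both signs,
$$u(-h,x)\le U_\pm(-h,x)+\alpha_\pm\qquad\mbox{whenever }\beta h\le\pm(x-\nu h)\le8Ah.$$

\begin{lemma}\label{halve}
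Almost surely, the following holds for every $\eta>0$ and all large $h$. Suppose that $u$ is admissible on $[-h,0]\times\R$ and has property $\mathcal P(h;\alpha_-,\alpha_+)$, with $|\alpha_+-\alpha_-|\le\Delta\beta h/4$. Then $u$ has property $\mathcal P(h/2;\alpha_-+h^{1/3},\alpha_++h^{1/3})$, and
\begin{equation}\label{final}
u(0,x)\le\max_\pm\big(U_\pm(0,x)+\alpha_\pm\big)+\eta h,\qquad|x|\le h.
\end{equation}
\end{lemma}
\pf After subtracting a constant from $u$, we may assume that $\alpha_\pm=\pm\alpha h$, where $|\alpha|\le\Delta\beta/8\le R\beta$. Define
$$\Lambda_\pm:=\theta_\pm x+\lambda_\pm t\pm\alpha,\qquad\Lambda_0:=\frac{\Lambda_-+\Lambda_+}2+5R\beta-\gamma_0(t+1),$$
and $V:=\max\{\Lambda_-,\Lambda_0,\Lambda_+\}$. The function $V$ is convex, and its subgradients, written in the order $(\partial_x,\partial_t)$, lie in the triangle with vertices \eqref{triangle}. So $V$ is a viscosity supersolution of the equation in \eqref{eff}.

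Below, the terms $o(h)$ depend on the environment but not on $u$ or $\alpha$. We claim that
$$u(-h,hx)\le hV(-1,x)+o(h),\qquad|x-\nu|\le8A.$$
For $|x-\nu|\ge\beta$, this follows from $\mathcal P$ and the ergodic theorem. For $|x-\nu|\le\beta$, it follows from the Lipschitz bound on $u$, because $\Lambda_+(-1,\nu+\beta)+2R\beta\le\Lambda_0(-1,x)$.

Now compare $u$, by Lemma \ref{speed}, with the solution started from $hV(-1,\cdot/h)$ at time $-h$. By {\bf(F2)} and comparison for \eqref{eff}, that solution is at most $hV(\cdot/h)+o(h)$ on sets of size $O(h)$. This is uniform in $\alpha$, because $V(-1,\cdot)$ depends continuously on $\alpha$ in the supremum norm. Therefore
\begin{equation}\label{V}
u(ht,hx)\le hV(t,x)+o(h),\qquad-1\le t\le0,\quad|x+\nu t|\le6A.
\end{equation}
At $t=0$ we have $V=\max_\pm\Lambda_\pm$, which gives \eqref{final}.

Next, work in the coordinates of \eqref{V}, and take a point $(-1/2,x_0)$ with $\beta/2\le x_0-\nu/2\le4A$. Consider the tube for the slope $\theta_+$, of width $\beta/4$, that starts at $t=-1$ and whose axis ends at this point. On this tube,
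$$\beta/4+c_0(-1/2-t)\le x+\nu t\le6A.$$
Hence
\begin{align*}
\Lambda_+-\Lambda_-&=\Delta(x+\nu t)+2\alpha\ge\Delta c_0(-1/2-t)\ge0,\\
\Lambda_+-\Lambda_0&\ge\Delta c_0(-1/2-t)/2+\gamma_0(t+1)-5R\beta\ge0.
\end{align*}
So $V=\Lambda_+$ on the tube, and \eqref{V} gives $u-U_+-\alpha_+\le o(h)$ on its dilation by $h$. On the base we have $x-\nu\ge c_0/2\ge\beta$, so $u-U_+-\alpha_+\le0$ there by $\mathcal P$. Lemma \ref{tube} gives $u-U_+-\alpha_+\le h^{1/3}$ at $(-h/2,hx_0)$. The argument on the left of the shock is symmetric. \eop

\noindent\textbf{Proof of Theorem \ref{shock}:} Let $u_n$ solve \eqref{HJ1} on $[-n,0]\times\R$ with $u_n(-n,x)=\max_\pm(\theta_\pm x-\lambda_\pm n)$. By stationarity, the process in the theorem at time $t=n$ has the law of $z\mapsto n^{-1/2}u_n(0,z\sqrt n)$. In view of Lemma \ref{FCLT}, it suffices to prove that
\begin{equation}\label{goal}
n^{-1/2}u_n(0,z\sqrt n)-\max_\pm\big(\theta_\pm z-n^{-1/2}S_\pm(c_\pm n)\big)\to0
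\end{equation}
in probability, locally uniformly in $z$. The lower bound follows by comparing $u_n$ with the two solutions that have affine data, and applying Theorem \ref{main} to each.

For the upper bound, fix $r\in(0,1)$ and put
$$\alpha_\pm:=-S_\pm(c_\pm n)+n^{1/3}+\sup_{|y-c_\pm n|\le11Arn}|S_\pm(y)-S_\pm(c_\pm n)|.$$
Take a point $(-rn,x)$ with $\beta rn\le\pm(x-\nu rn)\le8Arn$. Consider the tube for the slope $\theta_\pm$, of width $\beta rn/2$, that starts at time $-n$ and ends at this point. By \eqref{Lax}, it stays on one side of the line $x=-\nu t$, at distance at least $\beta rn/2$. So $u_n-U_\pm=o(n)$ on it, by {\bf(F2)}. Its base lies within $11Arn$ of $c_\pm n$, and $u_n-U_\pm=-S_\pm$ there. By Lemma \ref{tube}, almost surely $u_n$ has property $\mathcal P(rn;\alpha_-,\alpha_+)$ for all large $n$.

By Lemma \ref{FCLT}, the event $\{|\alpha_+-\alpha_-|\le\Delta\beta M\sqrt n/4\}$ has probability close to $1$ when $M$ is large, uniformly in $n\ge1$. On this event, apply Lemma \ref{halve} successively at the scales $h=2^{-k}rn$, stopping at the scale that lies in $[M\sqrt n,2M\sqrt n)$. The difference $\alpha_+-\alpha_-$ never changes, and the errors $h^{1/3}$ add up to at most $5n^{1/3}$. So \eqref{final} at the last scale gives
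$$u_n(0,x)\le\max_\pm\big(\theta_\pm x+S_\pm(x)+\alpha_\pm\big)+5n^{1/3}+2\eta M\sqrt n,\qquad|x|\le M\sqrt n.$$
In this range $S_\pm(x)=o(\sqrt n)$. Let $n\to\infty$, $\eta\to0$, $M\to\infty$ and $r\to0$, in this order. By Lemma \ref{FCLT}, the supremum in the definition of $\alpha_\pm$, divided by $\sqrt n$, tends to $0$ in probability. This proves \eqref{goal}. \eop

\subsection{Proof of Proposition \ref{local}}\label{s:local}

We use the notation of Subsection \ref{s:corr}, and write $\mu=\lambda+q\delta$ and $m=m(\delta)$.

Since $\bH$ is absolutely continuous, we can choose $\theta_2\in(\theta_1,\theta)$ and $\theta_3\in(\theta,\theta_4)$ at which $\bH$ has a positive derivative, with $\lambda_1<\lambda_2<\lambda<\lambda_3<\lambda_4$. Let $2Lr$ be the smallest gap between these five levels, and put
$$J(x):=[f_{\theta_2}(x),f_{\theta_3}(x)].$$
By Lemma \ref{adapted}, applied to $\theta_2$ and $\theta_3$, the interval $J(x)$ is $\F_x$-measurable. For small $\delta$, the strip $J$ is forward invariant under $\Phi^\mu$, and by Lemma \ref{gap},
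\begin{equation}\label{margin}
[f^\mu(x)-r,f^\mu(x)+r]\subset J(x),\qquad x\in\R.
\end{equation}
We next enclose $J(0)$ in an interval that depends only on the future.

\begin{lemma}\label{basin}
There are $\F^0$-measurable variables $p_-<p_+$ such that, almost surely, $J(0)\subset[p_-,p_+]$ and
$$\liminf_{x\to\infty}\big(\Phi^\lambda_{0,x}(p_+)-\Phi^\lambda_{0,x}(p_-)\big)=0.$$
\end{lemma}
\pf Let $\mathcal B$ be the set of $p\in[-R,R]$ such that $x^{-1}\int_0^x\Phi^\lambda_{0,y}(p)\,dy\to\theta$ as $x\to\infty$. By monotonicity, $\mathcal B$ is an interval.

If $p\in[f_{\theta_1}(0),f_{\theta_4}(0)]$ and $y\ge l$, then $|\Phi^\lambda_{0,y}(p)-f(y)|\le D_l(y)$, with $D_l$ as in \eqref{pull}. The ergodic theorem and $\E D_l(0)\to0$ show that $\mathcal B$ contains $[f_{\theta_1}(0),f_{\theta_4}(0)]$. In particular the endpoints of $\mathcal B$ are determined by its rational points, so they are $\F^0$-measurable.

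Put $p_-=\inf\mathcal B+r$ and $p_+=\sup\mathcal B-r$. By Lemma \ref{gap}, $J(0)\subset[p_-,p_+]\subset\mathcal B$. The trajectories from $p_\pm$ are ordered and have the same Ces\`aro limit, which gives the last claim. \eop

\begin{lemma}\label{block}
Put $d_\pm(x):=\Phi^\mu_{0,x}(p_\pm)-f(x)$. As $\delta\to0$,
$$d_\pm(m)\to0\quad\mbox{and}\quad\frac{d_+(m)-d_-(m)}\delta\to0\qquad\mbox{in probability.}$$
\end{lemma}
\pf Let $b(x):=\partial_pH(f(x),x)/a(x)$. Since $\theta$ is regular, this exists almost surely for almost every $x$; set $b=0$ elsewhere. Define the bounded stationary process
$$\varrho(s,x):=\sup_{0<|d|\le s}\left|\frac{H(f(x)+d,x)-H(f(x),x)}{a(x)d}-b(x)\right|.$$
Then $\varrho(s,0)\downarrow0$ almost surely as $s\downarrow0$.

{\bf Step 1.} We show that $\E b(0)\ge c$. The process $d=f^{\lambda+\delta}-f$ lies in $[\delta/L,2R]$, and
$$(\ln d)'=\frac\delta{ad}-\frac{H(f+d,x)-H(f,x)}{ad}.$$
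The left side has mean zero by stationarity. By Jensen's inequality and $a\le1$, the last quotient therefore has mean at least $\delta/\E d$. Let $\delta\to0$. By \eqref{mean}, $d\to0$ in $L^1$ and $\delta/\E d\to c$, which proves the claim.

Consequently we can fix $\delta_1>0$ such that
$$\tilde b(x):=b(x)-\varrho\big(f^{\lambda+\delta_1}(x)-f^{\lambda-\delta_1}(x),x\big)$$
has positive mean. By the ergodic theorem,
$$W(x):=\frac{|q|}{a_0}\int_{-\infty}^x\exp\Big(-\int_y^x\tilde b\Big)dy$$
is then a finite, continuous, stationary process.

{\bf Step 2.} We show that $d_\pm=O(\delta)$ near $m$. By Lemma \ref{basin}, there is a finite random $x_0\ge0$ at which both $\Phi^\lambda_{0,x_0}(p_\pm)$ are within $\delta_1/(2L)$ of $f(x_0)$. The flow is continuous in the level. So, by Lemma \ref{gap}, almost surely for all small $\delta$ both $\Phi^\mu_{0,x_0}(p_\pm)$ lie between $f^{\lambda-\delta_1}(x_0)$ and $f^{\lambda+\delta_1}(x_0)$. The two trajectories then remain between these solutions. Equation \eqref{ODE} gives
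\begin{equation}\label{lin}
|d_\pm'+bd_\pm-q\delta/a|\le\varrho(|d_\pm|,x)|d_\pm|.
\end{equation}
Hence $|d_\pm|'\le-\tilde b|d_\pm|+|q|\delta/a_0$ almost everywhere on $[x_0,\infty)$, and
$$|d_\pm(x)|\le2R\exp\Big(-\int_{x_0}^x\tilde b\Big)+\delta W(x),\qquad x\ge x_0.$$
Fix $l\ge1$. Since $m\ge(\ln\delta)^2$, almost surely for all small $\delta$ we have
$$|d_\pm(x)|\le\delta(1+W(x)),\qquad m-l\le x\le m.$$
In particular $d_\pm(m)\to0$ in probability.

{\bf Step 3.} Let $Q:=1+\max_{[m-l,m]}W$, whose law does not depend on $\delta$. Put $e=(d_+-d_-)/\delta\ge0$. By \eqref{lin} and Step 2, $|e'+be|\le2Q\varrho(Q\delta,x)$ on $[m-l,m]$. Thus, with probability tending to $1$,
$$e(m)\le2(1+W(m-l))\exp\Big(-\int_{m-l}^mb\Big)+2Qe^{Ll/a_0}\int_{m-l}^m\varrho(Q\delta,x)\,dx.$$
For fixed $l$, the second term tends to $0$ in probability as $\delta\to0$, by stationarity. The first term has the law of $2(1+W(0))\exp(-\int_0^lb)$, which tends to $0$ as $l\to\infty$ by Step 1. \eop

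\noindent\textbf{Proof of Proposition \ref{local}:} Put $\pi_0:=(4e)^{-4}/2$. By Lemma \ref{adapted}, there are $l_0$ and an $\F_{[-l_0,0]}$-measurable variable $Y$ such that $\P(|Y-f(0)|>r/2)\le\pi_0/2$. Let $Y_k:=Y\circ\tau_{km}$.

We say that block $k$ is \emph{good for an interval} $I$ if $\Phi^\mu_{km,(k+1)m}(I)$ has length at most $\eta\delta/L$ and is contained in $[Y_{k+1}-r,Y_{k+1}+r]$. Define
\begin{align*}
\mathcal A_k&:=\{\mbox{block $k$ is not good for }J(km)\},\\
\widehat{\mathcal A}_k&:=\{\mbox{block $k$ is not good for }[p_-\circ\tau_{km},\,p_+\circ\tau_{km}]\}.
\end{align*}
Take $\delta$ so small that $m\ge l_0$, $\varphi(m)\le\pi_0$ and $\P(\widehat{\mathcal A}_k)\le\pi_0$. The last condition can be met by Lemma \ref{block}. Lemmas \ref{adapted} and \ref{basin} give
$$\mathcal A_k\in\F_{(k+1)m},\qquad\widehat{\mathcal A}_k\in\F^{km},\qquad\mathcal A_k\subset\widehat{\mathcal A}_k\ \mbox{ a.s.}$$
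Let $k_1<\dots<k_j$ have the same parity. By {\bf(H2)} and induction,
$$\P\Big(\bigcap_{i\le j}\mathcal A_{k_i}\Big)\le\P\Big(\bigcap_{i<j}\mathcal A_{k_i}\cap\widehat{\mathcal A}_{k_j}\Big)\le2\pi_0\,\P\Big(\bigcap_{i<j}\mathcal A_{k_i}\Big)\le(2\pi_0)^j.$$
If at least $N/2$ of the events $\mathcal A_0,\dots,\mathcal A_{2N-1}$ occur, then at least $N/4$ of those that occur have indices of the same parity. So this has probability at most $4^N(2\pi_0)^{N/4}=e^{-N}$.

Suppose that fewer than $N/2$ of these events occur. For $1\le k\le N$, consider the trajectory $x\mapsto\Phi^\mu_{km,x}(Y_k)$. If $\mathcal A_{k-1}$ does not occur, then $|Y_k-f^\mu(km)|\le r$. By \eqref{margin}, the trajectory then starts in $J$, and so it stays in $J$. This is the case for more than half of the indices $k$.

Moreover, there is $j\in[N,2N-1]$ for which $\mathcal A_j$ does not occur. At the point $(j+1)m$, all these trajectories are within $\eta\delta/L$ of $f^\mu$. By Lemma \ref{gap}, they lie between $f^{\mu-\eta\delta}$ and $f^{\mu+\eta\delta}$ there, and hence at all later points. Consequently, any median of the $N$ numbers
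$$\Phi^\mu_{km,2Nm}(Y_k),\qquad1\le k\le N,$$
lies in $[f^{\mu-\eta\delta}(2Nm),f^{\mu+\eta\delta}(2Nm)]$. These numbers are $\F_{[0,2Nm]}$-measurable. We obtain $\zeta$ by taking their smallest median, truncating it to $[-R,R]$, and composing with $\tau_{-2Nm}$. \eop

\section{Appendix}

\noindent\textbf{Proof of Proposition \ref{ae}:} Let $\mathcal D$ be the set of points of a bounded interval at which $\bH$ has a non-zero derivative. Choose a countable dense subset $\mathcal E_0$ of $\mathcal E$, and put
$$\hat f(\theta):=\sup\{f_{\theta'}(0):\ \theta'\in\mathcal E_0,\ \theta'<\theta\}.$$
This is jointly measurable in $\theta$ and the environment. Each $\theta\in\mathcal D$ is a limit of points of $\mathcal E_0$ from the left, so $\hat f(\theta)=f_\theta(0)$ almost surely. Apply Lemma \ref{gap} to pairs in $\mathcal E_0$ and pass to the limit. Almost surely,
\begin{equation}\label{exp}
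|\bH(\theta)-\bH(\theta')|\le L|\hat f(\theta)-\hat f(\theta')|\qquad\mbox{for all }\theta,\theta'\in\mathcal D.
\end{equation}
Fix such an environment. Let $\mathcal D_0$ be the set of $\theta\in\mathcal D$ such that $H(\cdot,0)$ is not differentiable at $\hat f(\theta)$. The set $\hat f(\mathcal D_0)$ is Lebesgue-null, because $H(\cdot,0)$ is locally Lipschitz. By \eqref{exp}, $\bH(\mathcal D_0)$ is null too. The area formula gives $\int_{\mathcal D_0}|\bH'|=0$, so $\mathcal D_0$ is null. Fubini's theorem completes the proof. \eop

\noindent\textbf{Proof of Proposition \ref{positive}:} By reflection, we may assume $c>0$. By Lemma \ref{adapted}, $f(x)$ is a measurable function of the restriction of $\xi$ to $(-\infty,x]$.

By Mecke's formula, an almost sure property of $\Pi$ holds almost surely for $\Pi\cup\{y\}$, for almost every $y$. So the function $f^{(y)}$ obtained by adding the point $y$ solves \eqref{ODE} at level $\lambda$ with a potential that is at least $\xi$. It also agrees with $f$ to the left of the support of $\chi(\cdot-y)$. Comparison for \eqref{ODE} gives $f^{(y)}\le f$.

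The covariance identity of \cite[Theorem 1.5]{LP} states that $\Cov(f(0),f(x))$ is the intensity of $\Pi$ times
$$\E\int_\R\E\big(f^{(y)}(0)-f(0)\,\big|\,\Pi_y\big)\,\E\big(f^{(y)}(x)-f(x)\,\big|\,\Pi_y\big)\,dy,$$
where $\Pi_y=\Pi\cap(-\infty,y)$. So this covariance is non-negative. It is continuous in $x$. It is positive at $x=0$, since otherwise $f\equiv\theta$, and \eqref{ODE} would force $\xi$ to be constant. Hence $\sigma_\theta^2>0$. \eop

\begin{thebibliography}{99}
\bibitem{AC15} S. N. Armstrong and P. Cardaliaguet: Quantitative stochastic homogenization of viscous Hamilton--Jacobi equations. \emph{Comm. Partial Differential Equations} 40 (2015), 540--600.
\bibitem{AC18} S. N. Armstrong and P. Cardaliaguet: Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions. \emph{J. Eur. Math. Soc.} 20 (2018), 797--864.
\bibitem{ATY} S. N. Armstrong, H. V. Tran and Y. Yu: Stochastic homogenization of nonconvex Hamilton--Jacobi equations in one space dimension. \emph{J. Differential Equations} 261 (2016), 2702--2737.
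\bibitem{Dav} A. Davini: Stochastic homogenization of nondegenerate viscous HJ equations in 1d. arXiv:2306.12145.
\bibitem{DK} A. Davini and E. Kosygina: Homogenization of viscous and non-viscous HJ equations: a remark and an application. \emph{Calc. Var. Partial Differential Equations} 56 (2017), no. 95.
\bibitem{DKY} A. Davini, E. Kosygina and A. Yilmaz: Stochastic homogenization of nonconvex viscous Hamilton--Jacobi equations in one space dimension. \emph{Comm. Partial Differential Equations} 49 (2024).
\bibitem{DS} A. Drewitz and L. Schmitz: Invariance principles and log-distance of F-KPP fronts in a random medium. \emph{Arch. Ration. Mech. Anal.} 246 (2022), 877--955.
\bibitem{DF} L. E. Dubins and D. A. Freedman: Invariant probabilities for certain Markov processes. \emph{Ann. Math. Statist.} 37 (1966), 837--848.
\bibitem{Gao} H. Gao: Random homogenization of coercive Hamilton--Jacobi equations in 1d. \emph{Calc. Var. Partial Differential Equations} 55 (2016), no. 30.
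\bibitem{HH} P. Hall and C. C. Heyde: \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{HS} C. C. Heyde and D. J. Scott: Invariance principles for the law of the iterated logarithm for martingales and processes with stationary increments. \emph{Ann. Probab.} 1 (1973), 428--436.
\bibitem{HRS} H. Hou, Y.-X. Ren and R. Song: Invariance principle for the maximal position process of branching Brownian motion in random environment. \emph{Electron. J. Probab.} 28 (2023).
\bibitem{KRV} E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan: Stochastic homogenization of Hamilton--Jacobi--Bellman equations. \emph{Comm. Pure Appl. Math.} 59 (2006), 1489--1521.
\bibitem{KY} E. Kosygina and A. Yilmaz: Homogenization of nonconvex viscous Hamilton--Jacobi equations in stationary ergodic media in one dimension. arXiv:2403.15963.
\bibitem{KYZ} E. Kosygina, A. Yilmaz and O. Zeitouni: Homogenization of a class of one-dimensional nonconvex viscous Hamilton--Jacobi equations with random potential. \emph{Comm. Partial Differential Equations} 45 (2020), 32--56.
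\bibitem{LP} G. Last and M. D. Penrose: Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} 150 (2011), 663--690.
\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan: Homogenization of Hamilton--Jacobi equations. Unpublished preprint, 1987.
\bibitem{LS} P.-L. Lions and P. E. Souganidis: Homogenization of ``viscous'' Hamilton--Jacobi equations in stationary ergodic media. \emph{Comm. Partial Differential Equations} 30 (2005), 335--375.
\bibitem{Nol} J. Nolen: A central limit theorem for pulled fronts in a random medium. \emph{Netw. Heterog. Media} 6 (2011), 167--194.
\bibitem{Rez} F. Rezakhanlou: Central limit theorem for stochastic Hamilton--Jacobi equations. \emph{Comm. Math. Phys.} 211 (2000), 413--438.
\bibitem{RT} F. Rezakhanlou and J. E. Tarver: Homogenization for stochastic Hamilton--Jacobi equations. \emph{Arch. Ration. Mech. Anal.} 151 (2000), 277--309.
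\bibitem{Sou} P. E. Souganidis: Stochastic homogenization of Hamilton--Jacobi equations and some applications. \emph{Asymptot. Anal.} 20 (1999), 1--11.
\bibitem{Szn} A.-S. Sznitman: \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\bibitem{WX} J. Wehr and J. Xin: Front speed in the Burgers equation with a random flux. \emph{J. Stat. Phys.} 88 (1997), 843--871.
\end{thebibliography}

\end{document}
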